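\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Sym}{Sym}

\title{Asphericity of spaces of fewnomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Libgober's question whether the space of univariate polynomials with prescribed exponents and without multiple roots is a $K(\pi,1)$ space. For seven or more exponents, we show that this is so exactly when all gaps between consecutive exponents are equal, except that either the first or the last gap may be smaller. This condition is sufficient for any number of exponents, and asphericity fails already for a quadrinomial. For six or more exponents, we also determine when the braid monodromy is an isomorphism.
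\end{abstract}

\section{Introduction}

Since the work of Fadell and Neuwirth in the 60's, it has been known that the polynomials of a given degree without multiple roots form an aspherical space, whose fundamental group is a braid group (\cite{FN}). The theory of $A$-discriminants (\cite{GKZ}) leads one to prescribe the set of exponents instead of the degree. For a set of integers $A=\{0=a_0<a_1<\dots<a_n=d\}$, we put
\begin{equation}
X_A=\Big\{p(x)=x^d+\sum_{i=0}^{n-1}c_{a_i}x^{a_i}\ \Big|\ p\text{ has $d$ distinct roots in }\C^*\Big\}.
\end{equation}
This is a smooth affine variety of dimension $n$. The roots of $p$ define the braid monodromy
\begin{equation}
\beta_A:\pi_1(X_A)\longrightarrow B_d^*,
\end{equation}
where $B_d^*$ is the braid group of $\C^*$ on $d$ strands.

In connection with the topological complexity of solving equations, Libgober asked for the fundamental group of $X_A$, and whether $X_A$ is a $K(\pi,1)$ space (\cite{Lib}; we follow the formulation of \cite[\S1]{EL}). The problem belongs to the study of discriminant complements initiated in \cite{DL}. Libgober answered both questions for trinomials. Esterov and Lang proved that $\beta_A$ is surjective whenever $A$ generates $\Z$ (\cite[Theorem 1]{EL}). To our knowledge, asphericity has been decided in the literature only for at most three exponents and for arithmetic progressions. For a recent negative answer to a similar question, on strata of differentials, see \cite{CHQY}.

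In this paper, we settle the $K(\pi,1)$ question for every $A$ with at least seven elements. Theorem \ref{thm:main} states that $X_A$ is then aspherical if and only if the sequence of gaps $(a_1-a_0,\dots,a_n-a_{n-1})$ has the form
\begin{equation}\label{eq:gaps}
(r,g,g,\dots,g)\quad\text{or}\quad(g,\dots,g,g,r)\qquad\text{with }r\le g.
\end{equation}
Condition (\ref{eq:gaps}) is sufficient for every $n$. All trinomials and all arithmetic progressions satisfy it, so the two known cases are members of one family. For four, five or six exponents we give non-aspherical examples, but the classification remains incomplete. As for the first question, we prove that for $|A|\ge6$ the map $\beta_A$ is an isomorphism exactly when the differences of the elements of $A$ still generate $\Z$ after either endpoint is deleted (Theorem \ref{thm:pi1}).

For the sufficiency of (\ref{eq:gaps}), we push the critical values of a polynomial onto a graph. The description of such spaces by noncrossing partitions follows Bessis and Dougherty--McCammond (\cite{Bes}, \cite{DM}). The posets arising at the vertices of the graph were studied by Armstrong (\cite{Arm}), and we show that Haettel's criterion for an injective metric applies to them (\cite{Hae}).

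For the necessity, we find free abelian subgroups of rank $n+1$ in $\pi_1(X_A)$. This obstruction is familiar for hyperplane arrangements (\cite{Hat}, \cite{FR}). As Esterov and Lang point out, $X_A$ is too special a linear section for the usual Zariski--Lefschetz theorem to apply. We work in the Losev--Manin compactification (\cite{LM}) and extend coverings to a neighbourhood of the section, a method which goes back to Grothendieck and Nori (see \cite{Nor}). Transversality still fails in codimension two, and the main point is to recover the relations lost there.

The asphericity is proved in \S\ref{sec:2}. The braid monodromy is the subject of \S\ref{sec:3}, which is independent of \S\ref{sec:2}. In \S\ref{sec:4} we construct the remaining abelian subgroups and prove the main theorem.

We use the following notation. We write $\gcd(A)$ for the greatest common divisor of the \emph{differences} of the elements of $A$, and call $A$ \emph{reduced} if $\gcd(A)=1$. The space $X_A$ is defined for any finite $A\subset\Z$ by translation. Up to isomorphism, it is unchanged when $A$ is reflected or divided by $\gcd(A)$. A \emph{block} of $A$ is a set of consecutive elements of $A$. We write $\C^A$ for the space of polynomials with exponents in $A$, and $V_A\subset\C^A$ for the subset where both extreme coefficients are non-zero. The symbols $\mu_g$ and $\Br_m$ denote the group of $g$-th roots of unity and Artin's braid group on $m$ strands.

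\section{A family of aspherical spaces}\label{sec:2}

Let $\cP_m$ be the space of monic polynomials of degree $m$ with no term of degree $m-1$. For $S\subset\C$, let $\cP_m(S)$ be the subspace of polynomials all of whose critical values lie in $S$. We use the classical properties of the Lyashko--Looijenga map $\Lambda:\cP_m\to\Sym^{m-1}\C$, which records the critical values (\cite[Chapter 5]{LZ}). It is finite, and it is a covering over each stratum of constant multiplicities. Through the monodromy, each fibre corresponds bijectively to the minimal factorizations of the cycle $\gamma=(0\ 1\ \cdots\ m-1)$ into factors whose lengths are the given multiplicities. Here the length $\ell(w)$ of a permutation is taken with respect to all transpositions.

\subsection{Critical values on a star}

Write $u\le w$ if $\ell(u)+\ell(u^{-1}w)=\ell(w)$. The set $\NC_m=\{w\le\gamma\}$ is the graded lattice of noncrossing partitions. The map $K(w)=w^{-1}\gamma$ is an order-reversing bijection of $\NC_m$. If $w'\le K(w)$, then $ww'=w\vee w'$ and the lengths add (see \cite{Arm}). We put
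\begin{equation}
\NC_m^{(k)}=\{(w_1,\dots,w_k)\in(\NC_m)^k\mid w_j\le K(w_i)\text{ for all }i<j\}
\end{equation}
with the componentwise order. Since $K$ turns joins into meets, induction on $k$ shows that these are exactly the tuples for which $w_1\cdots w_k\le\gamma$ and the lengths add.

\begin{lem}\label{lem:flag}
The poset $\NC_m^{(k)}$ is a graded meet-semilattice. It is flag: three elements have a common upper bound whenever any two of them do.
\end{lem}

\begin{proof}
It is a lower set of the graded lattice $(\NC_m)^k$, which proves the first claim. Suppose that $w^1,w^2,w^3$ are pairwise bounded above. Then $w^b_j\le K(w^a_i)$ for all $a,b$ and all $i<j$. Therefore
\[
\bigvee_b w_j^b\ \le\ \bigwedge_aK(w_i^a)=K\Big(\bigvee_a w_i^a\Big),
\]
so the componentwise join belongs to $\NC_m^{(k)}$.
\end{proof}

Let $P$ be a finite graded poset with minimum $\hat0$. We realize the simplex of a maximal chain $\hat0=x_0<\dots<x_N$ as $\{1\ge t_1\ge\dots\ge t_N\ge0\}$ with the $\ell^\infty$-metric, and give the order complex $|P|$ the induced path metric. A point of $|P|$ is the same thing as a decreasing left-continuous step function $w:(0,1]\to P$, namely $w(t)=x_{\#\{i\mid t_i\ge t\}}$.

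A \emph{star} $T\subset\C$ with $k$ rays is a union of $k$ arcs parametrized by $[0,1]$ which meet only in their common initial point.

\begin{lem}\label{lem:star}
There is a homeomorphism $\cP_m(T)\simeq|\NC_m^{(k)}|$. On each maximal simplex, the $i$-th critical value is the point with parameter $t_i$ on a fixed ray. If $(w_1,\dots,w_k)$ is the value of $w(t)$ for small $t$, the monodromy at the centre of $T$ is $K(w_1\cdots w_k)$.
\end{lem}

\begin{proof}
Label the sheets of a monic polynomial over a large positive base point in the standard way, so that the monodromy at infinity is $\gamma$. Join the base point, in order, to the tips of the $k$ rays and to the centre, by disjoint paths which otherwise avoid $T$. For $q\in\cP_m(T)$, let $w_i(t)$ be the monodromy around the part $[t,1]$ of the $i$-th ray.

The factorization of $\gamma$ given by $q$ is minimal. Hence $w(t)=(w_i(t))_i$ is a decreasing step function with values in $\NC_m^{(k)}$, and its jumps are the local monodromies. Conversely, such a function determines the critical values and a minimal factorization of $\gamma$. Thus $q\mapsto w$ is bijective. It is continuous, because $w(t)$ is locally constant in $q$ as long as no critical value has parameter $t$. Since $\cP_m(T)$ is compact, it is a homeomorphism.
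\end{proof}

\subsection{Injective metrics and asphericity}

A metric space is \emph{injective} if it is geodesic and every family of pairwise intersecting closed balls has a common point. We need the following results.
\begin{itemize}
\item[(I1)] Injective spaces are contractible. Closed balls in them, finite $\ell^\infty$-products of them, and fixed point sets of finite groups of isometries are injective (\cite{Lan}).
\item[(I2)] If $P$ is a finite graded flag meet-semilattice, then $|P|$ is injective (\cite{Hae}).
\item[(I3)] A complete, locally compact, simply connected, locally injective length space of locally finite combinatorial dimension is injective (\cite{Mie}).
\end{itemize}
The combinatorial dimension is the supremum of the dimensions of the injective hulls of finite subsets. Such a hull embeds in any injective space containing the subset. The last hypothesis of (I3) therefore holds for a locally injective finite-dimensional complex.

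\begin{thm}\label{thm:asph}
If the gaps of $A$ have the form {\rm(\ref{eq:gaps})}, then $X_A$ is aspherical.
\end{thm}

\begin{proof}
We may assume that $A$ is reduced and has gaps $(r,g,\dots,g)$. If $g=1$, then $X_A$ is a configuration space of $\C^*$, which is aspherical by \cite{FN}. Let $g\ge2$. Then $d$ is prime to $g$, and $A\setminus\{0\}$ consists of \emph{all} integers in $[0,d]$ congruent to $d$ modulo $g$.

By rescaling $x$, we see that $c_0:X_A\to\C^*$ is a fibre bundle. Its fibre is the connected space $Y$ of monic polynomials $q=x^rh(x^g)$ of degree $d$ for which $1$ is not a critical value. Let $\mu_g$ act on $\cP_d$ by $q(x)\mapsto\zeta^{-d}q(\zeta x)$, and put $S=\C\setminus\mu_g$. Then $Y$ is the fixed point set of $\mu_g$ in $\cP_d(S)$. It is enough to show that $Y$ is aspherical.

Let $\Gamma\subset S$ be the $\mu_g$-invariant graph formed by small circles around the points of $\mu_g$ and the radial segments joining these circles to $0$. There is an equivariant deformation retraction $f_t$ of $S$ onto $\Gamma$ such that $f_t$ is injective for $t<1$. For $q\in\cP_d(S)$, the path $f_t(\Lambda(q))$, $t<1$, stays in one stratum, so it has a unique lift starting at $q$. Since $\Lambda$ is finite, connected sets with small image have small diameter, uniformly over compact sets. Hence the lifts extend to $t=1$ and are locally equicontinuous. By uniqueness they depend continuously and equivariantly on $q$. Thus $Y$ deformation retracts onto the fixed point set of $\mu_g$ in $\cP_d(\Gamma)$.

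We give $\cP_d(\Gamma)$ the path metric in which the speed of a piecewise linear path is the largest speed of a critical value along $\Gamma$. Let $q\in\cP_d(\Gamma)$ have critical points of local degrees $m_1,\dots,m_s$. By Hermite interpolation, $\cP_d$ is a miniversal unfolding of this collection of critical points. So the germ of $\cP_d$ at $q$ is a product of germs of the spaces $\cP_{m_j}$, compatibly with critical values.

Consequently, a neighbourhood of $q$ in $\cP_d(\Gamma)$ is $\prod_j\cP_{m_j}(T_j)$, where the star $T_j$ is a small ball in $\Gamma$ around the $j$-th critical value. By Lemma \ref{lem:star}, a small closed ball around $q$ is isometric to a ball in an $\ell^\infty$-product of rescaled complexes $|\NC_{m_j}^{(k_j)}|$. It is injective by Lemma \ref{lem:flag}, (I2) and (I1). By (I3), the universal cover of the compact space $\cP_d(\Gamma)$ is injective.

Lift the action of $\mu_g$ to this cover so that it fixes a point over $x^d$. The fixed point set upstairs is contractible by (I1). It covers the fixed point set downstairs, since a path of fixed points lifts to a path of fixed points. Hence $Y$ is aspherical.
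\end{proof}

\section{Injectivity of the braid monodromy}\label{sec:3}

\subsection{Multiple roots of fewnomials}

For $p\in V_A$ with multiple roots $y_i$ of multiplicities $m_i$, we put $\tau(p)=\sum_i(m_i-1)$. We regard the $\tau(p)$ vectors
\begin{equation}\label{eq:vectors}
(a^jy_i^a)_{a\in A}\qquad(0\le j\le m_i-2)
\end{equation}
as linear forms on $\C^A$. They annihilate the tangent space of the locus of polynomials with the same multiplicities as $p$. So their rank is at most the codimension of that locus.

If the vectors (\ref{eq:vectors}) are independent, then $\C^A$ is a versal deformation of all the multiple roots simultaneously. The local fundamental group of the complement of the discriminant is then $\prod_i\Br_{m_i}$, just as in the space of all polynomials of degree $d$. This is the case whenever $A$ is reduced and $\tau(p)\le2$.

We also use a consequence of Rolle's theorem. If $P,Q$ are non-zero real polynomials and $0<\lambda\ne1$, then
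\begin{equation}\label{eq:rolle}
\#\{a\in\R\mid P(a)\lambda^a=Q(a)\}\le\deg P+\deg Q+1.
\end{equation}

\begin{lem}\label{lem:roots}
Put $g=\gcd(A)$.
\begin{itemize}
\item[\rm(1)] Outside a subset of codimension two in $V_A$, the multiple roots of $p$, if any, are double and form one $\mu_g$-orbit.
\item[\rm(2)] Let $|A|\ge4$. A general $p\in\C^A$ divisible by $(x-1)^3$ lies in $V_A$, has triple roots on $\mu_g$, and has no other multiple root.
\item[\rm(3)] Let $A$ be reduced and $|A|\ge6$. Outside a subset of codimension three in $V_A$, either $\tau(p)\le2$, or there is an interior element $a^*\in A$ such that $c_{a^*}=0$ and the multiple roots of $p$ form one $\mu_{g^*}$-orbit of double roots, where $g^*=\gcd(A\setminus\{a^*\})\ge2$.
\end{itemize}
\end{lem}

\begin{proof}
(1) On a locus of codimension one, the vectors (\ref{eq:vectors}) are proportional.

(2) A quadrinomial with a triple root at $1$ has four non-zero coefficients, and this root is not quadruple. By Bertini's theorem, a multiple root $y$ of the general member is a multiple root of every member. Then the functions $y^a$ and $ay^a$ agree on $A$ with polynomials of degree at most two. Since $|A|\ge4$, we get $y^a=l(a)$ with $\deg l\le1$. Applying (\ref{eq:rolle}) to $|y|^{2a}=|l(a)|^2$ gives $|y|=1$. Then $l$ is constant, and $y\in\mu_g$.

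(3) Let $Z$ be an irreducible locus of constant multiplicities, of codimension at most two and with $\tau\ge3$. Let $p\in Z$ be general. The vectors (\ref{eq:vectors}) have rank at most two. Hence all $m_i\le3$, there are two multiple roots $y_1\ne y_2$, and all the vectors lie in the plane $\Pi$ spanned by $(y_1^a)$ and $(y_2^a)$.

Suppose that $(y_1^a),(ay_1^a),(y_2^a),(ay_2^a)$ are independent. Over the open set of pairs with this property, the polynomials singular at $y_1$ and $y_2$ form a vector bundle of total dimension $|A|-2$. So $(y_1,y_2)$ is a general pair. Independence excludes $m_1=3$ and $m_2=3$, so there is a third multiple root. Then a general secant of the non-planar curve $y\mapsto[y^a]_{a\in A}$ is a trisecant. This contradicts the trisecant lemma (\cite[Chapter III, \S1]{ACGH}).

Therefore $l_1(a)y_1^a=l_2(a)y_2^a$ on $A$, for non-zero polynomials $l_1,l_2$ of degree at most one. Take squared absolute values. Since $|A|\ge6$, (\ref{eq:rolle}) shows that $|y_1|=|y_2|$, and then $|l_1|=|l_2|$ on $\R$. Thus $l_2$ is proportional to $l_1$ or to $\bar l_1$.

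Suppose that $l_2$ is not proportional to $l_1$. Normalizing $y_2=1$, we have $y_1^a=\kappa(a-\bar t)/(a-t)$ with $t\notin\R$. So $\Pi$ consists of the vectors $(l(a)/(a-t))$ with $\deg l\le1$. It does not contain $(a)$, hence $m_2=2$, and by symmetry $m_1=2$. A third multiple root would satisfy $(a-t)y_3^a=l(a)$. By the same argument with absolute values, $l$ would be proportional to $a-t$ or to $a-\bar t$. Since $A$ is reduced, $y_3$ would equal $y_2$ or $y_1$. This contradicts $\tau\ge3$.

Hence $l_2=\kappa l_1$. As $A$ is reduced, the equality $y_1^a=\kappa y_2^a$ fails for exactly one $a^*\in A$, namely the zero of $l_1$. From $p(y_1)-\kappa p(y_2)=0$ we get $c_{a^*}=0$. It remains to apply (1) to $A\setminus\{a^*\}$.
\end{proof}

\subsection{Two lemmata on commuting meridians}

\begin{lem}\label{lem:cusps}
Let $\lambda_1,\dots,\lambda_k\in\C$ be distinct, $k\ge2$. Let $M$ be the set of $(s,t,c)\in\C^3$ such that each cubic $z^3+sz+t-\lambda_jc$ has distinct roots. Then the map $\pi_1(M)\to(\Br_3)^k$ defined by these roots is an isomorphism.
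\end{lem}

\begin{proof}
After rescaling $s$ and $t$, the set $M$ is the complement of the weighted homogeneous surfaces $(t-\lambda_jc)^2=s^3$. Away from the origin, the singularities of their union are cuspidal edges, normal crossings, and an ordinary $k$-fold curve in $c=0$. No three of the surfaces meet where $c\ne0$. So the family is topologically locally trivial in $(\lambda_j)$, and we may take $\lambda_1<\dots<\lambda_k$ real.

Take $s=1$ and a small $c>0$. The $t$-line is punctured at $-1+\lambda_jc$ and at $1+\lambda_jc$. Let $u_j$ and $v_j$ be the corresponding standard meridians. They generate $\pi_1(M)$. We apply the Zariski--van Kampen method. The $k$-fold curve shows that $u=u_1\cdots u_k$ commutes with every $u_j$, and that $v=v_1\cdots v_k$ commutes with every $v_j$. Decreasing $s$ from $1$ to $0$, we meet nodes and finally cusps. They give
\[
[u_i,v_j]=1\quad(i>j),\qquad u_jv_ju_j=v_ju_jv_j.
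\]
Now first turn $c$ to $-c$ and then decrease $s$. This gives $[u_i',v_j']=1$ for $i<j$, where $u_i',v_j'$ are the meridians after the half twists. Because $v$ commutes with every $v_j$, we may write
\[
u_i'=(u_1\cdots u_{i-1})u_i(u_1\cdots u_{i-1})^{-1},\qquad v_j'=(v_{j+1}\cdots v_k)^{-1}v_j(v_{j+1}\cdots v_k).
\]
Thus $\langle u_1,\dots,u_i\rangle$ commutes with $\langle v_j,\dots,v_k\rangle$ for $i<j$. We conclude that $[u_i,v_j]=1$ for all $i\ne j$.

Let $i\ne j$. The element $v_i$ commutes with $u_j$ and with $v$, hence with $v^{-1}u_jv$. Writing $v=v_{j+1}\cdots v_kv_1\cdots v_j$, we find
\[
v^{-1}u_jv=v_j^{-1}u_jv_j=u_jv_ju_j^{-1}.
\]
So $v_i$ commutes with $v_j$. In the same way, $u_i$ commutes with $u_j$. We obtain a surjection $(\Br_3)^k\to\pi_1(M)$ whose composite with the map of the lemma is the identity.
\end{proof}

\begin{lem}\label{lem:lines}
Let $\lambda_1,\dots,\lambda_k$ be distinct. Let $\phi_1,\dots,\phi_k$ be holomorphic near a closed disc $D$ centred at $0$, and assume that
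\begin{equation}\label{eq:rouche}
|\phi_i(z)-\phi_j(z)-(\lambda_i-\lambda_j)z|<|(\lambda_i-\lambda_j)z|\qquad(z\in\partial D,\ i\ne j).
\end{equation}
Let $W\subset D\times\C$ be the complement of their graphs. If a homomorphism $\psi$ defined on $\pi_1(W)$ has abelian image on the local group of each intersection point, then $\psi$ has abelian image.
\end{lem}

\begin{proof}
By Rouch\'e's theorem, any two graphs meet exactly once, and transversally. Add small general constants to the $\phi_j$, so that only nodes remain, and let $W'$ be the new complement. Outside small balls around the old intersection points, $W$ and $W'$ are homeomorphic. On the boundary of each ball, $\psi$ factors through the first homology group, which is also the first homology group of the part of $W'$ inside the ball. By van Kampen's theorem, $\psi$ defines a homomorphism on $\pi_1(W')$ with the same image.

Condition (\ref{eq:rouche}) is open and convex. Join the perturbed tuple by a complex line to a general tuple $(\lambda_jz+\nu_j)_j$ with small $\nu_j$. Near the connecting segment, triple points occur for only finitely many parameters. So $W'$ is homotopy equivalent to the complement of a general arrangement of lines, whose fundamental group is abelian.
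\end{proof}

\subsection{A Lefschetz lemma}

We use the Zariski--Lefschetz theorem in the following form (\cite[Part II, \S1.2]{GM}). If a smooth connected locally closed subvariety of a projective space has dimension at least three, then its general hyperplane section is connected and has the same fundamental group.

Let $U$ be a dense Zariski open subset of a smooth connected projective variety $\bar U$. Let $s_1,\dots,s_m$ be sections of globally generated line bundles, each of which embeds $U$ in a projective space, and let $\bar L$ be their common zero set. We assume that $L=\bar L\cap U$ is cut out transversally, is connected, is dense in $\bar L$, and has dimension at least two.

We call $z\in\bar L$ \emph{harmless} if, for small balls $V\subset\bar U$ around $z$, the set $V\cap L$ is connected, the map $\pi_1(V\cap L)\to\pi_1(V\cap U)$ is surjective, and its kernel has trivial image in $\pi_1(L)$.

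\begin{lem}\label{lem:lef}
If all points of $\bar L$ outside a closed algebraic subset $Z$ of codimension at least three are harmless, then $\pi_1(L)\to\pi_1(U)$ is injective.
\end{lem}

\begin{proof}
Let $\bar S\subset\bar U$ be a general complete intersection of very ample divisors such that $\Sigma=\bar S\cap\bar L$ is a surface. Then $\Sigma\cap Z=\varnothing$ and $\pi_1(\Sigma\cap U)=\pi_1(L)$.

Regard the universal cover of $L$ as a principal $\pi_1(L)$-bundle $E$. At a harmless point, $E|_{V\cap L}$ extends to $V\cap U$. Moreover, between two such extensions there is a unique germ of isomorphism extending the identity of $E$. By uniqueness, these germs satisfy the cocycle condition along the compact set $\Sigma$. After shrinking a finite cover of $\Sigma$, the extensions therefore glue to a principal bundle $E'$ on $N\cap U$, where $N$ is a neighbourhood of $\Sigma$ in $\bar U$.

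Choose successively general sections $s_i'$ close to $s_i$, and let $\Sigma'$ be their zero set in $\bar S$. Then $\Sigma'\subset N$ and $\pi_1(\Sigma'\cap U)=\pi_1(U)$. Let $\alpha$ be a loop in $\Sigma\cap U$ which is null-homotopic in $U$. If the $s_i'$ are close enough to the $s_i$, transversality shows that $\alpha$ is homotopic in $N\cap U$ to a loop in $\Sigma'\cap U$. This loop is null-homotopic in $\Sigma'\cap U$. Hence $E'$ has trivial monodromy along $\alpha$, that is, $\alpha$ is trivial in $\pi_1(L)$.
\end{proof}

\subsection{The fundamental group}

We call $A$ \emph{left periodic} if $\gcd(A\setminus\{\min A\})>\gcd(A)$, and \emph{right periodic} if $\gcd(A\setminus\{\max A\})>\gcd(A)$.

\begin{thm}\label{thm:pi1}
Let $A$ be reduced and $|A|\ge6$. Then $\beta_A$ is an isomorphism if and only if $A$ is neither left nor right periodic.
\end{thm}

\begin{proof}
Let $F$ be the ordered configuration space of $d$ points in $\C^*$, and let $\tilde X\subset F$ be the preimage of $X_A$. Since $\beta_A$ is surjective by \cite[Theorem 1]{EL}, the space $\tilde X$ is connected. Put $U=F/\C^*$ and $L=\tilde X/\C^*$, so that $F\simeq U\times\C^*$ and $\tilde X\simeq L\times\C^*$. Then $\beta_A$ is an isomorphism if and only if $\pi_1(L)\to\pi_1(U)$ is injective.

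Suppose that $A$ is left periodic; the right periodic case is symmetric. Let $\zeta$ be a primitive root of unity of order $\gcd(A\setminus\{0\})$. Then $p(\zeta x)-\zeta^{a_1}p(x)=(1-\zeta^{a_1})c_0$, so no function $x_i-\zeta x_j$ vanishes on $\tilde X$. Fix general $c_{a_1},\dots,c_{a_{n-1}}$, put $c_0=\delta^{a_1}$, and let $\delta$ run around a small circle. Each labelling of the roots gives a loop in $\tilde X$, and its class in $H_1(F)$ does not depend on the labelling of the roots which are not small. The winding number of $x_i-\zeta x_j$ does depend on that labelling. So $H_1(\tilde X)\to H_1(F)$ is not injective, and $\beta_A$ is not an isomorphism.

From now on, $A$ is neither left nor right periodic. We verify the hypotheses of Lemma \ref{lem:lef}.

\medskip\noindent\underline{step 1: the compactification}

Let $\bar U$ be the permutohedral compactification of $(\C^*)^d/\C^*$, a smooth projective toric variety (\cite{LM}). For $0<b<d$, the squarefree monomials of degree $d-b$ in the roots generate a line bundle which embeds the torus. Their sum $s_b$ is, up to sign, the coefficient of $x^b$. Let $\bar L$ be the zero set of the $s_b$ with $b\notin A$.

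Near a point $z\in\bar U$, the roots fall into $l$ groups of different orders of magnitude. The groups correspond to the intervals of a subdivision $0=b_0<\dots<b_l=d$, and each of them defines a \emph{limit polynomial} with non-zero roots. Let $W_z$ be the group of permutations of the roots which coincide within a group. The quotient of a neighbourhood of $z$ by $W_z$ is smooth. As coordinates on it, we may take the ratios $\delta_1,\dots,\delta_{l-1}$ of consecutive scales, together with the $s_b$ for $b\notin\{b_j\}$. Indeed, on $\delta=0$ these $s_b$ are the interior coefficients of the normalized limit polynomials.

The sections $s_{b_j}$ do not vanish at $z$. Hence all $b_j$ belong to $A$ if $z\in\bar L$, and $\bar L/W_z$ is then a coordinate subspace. In particular, $L$ is cut out transversally and is dense in $\bar L$. The points with $l$ groups have codimension $l-1$ in $\bar L$. Since $W_z$ acts freely on the relevant part of $U$, we may check surjectivity and compute the kernel of the local homomorphism in these coordinates.

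The local homomorphism is an isomorphism if all limit polynomials have simple roots. It is also an isomorphism if $l=1$ and $\tau\le2$. By Lemma \ref{lem:roots}, only two other kinds of points occur in codimension at most two:
\begin{itemize}
\item[(a)] $l=1$, and $p$ is as in the second alternative of Lemma \ref{lem:roots} (3);
\item[(b)] $l=2$, one limit polynomial has a single orbit of double roots as in Lemma \ref{lem:roots} (1), and the other has simple roots.
\end{itemize}
In both cases, the complement of $U$ is a normal crossing divisor in our chart. Its branches cut smooth reduced hypersurfaces on $\bar L/W_z$. These are distinct, by Lemma \ref{lem:roots} (1) applied to the reduced set $A$. So the local homomorphism is the abelianization map. It is therefore enough to show that the local group has abelian image in $\pi_1(X_A)$.

\medskip\noindent\underline{step 2: points of type (a)}

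Write $p=h+cx^{a^*}$, where $h$ has exponents in $A\setminus\{a^*\}$. Multiple roots of $p$ are critical points of $h/x^{a^*}$ with critical value $-c$. For $\zeta\in\mu_{g^*}$, the substitution $x\mapsto\zeta x$ multiplies the critical values by $\zeta^{-a^*}$, and these factors are distinct. So the discriminant is locally a product along the connected locus (a), and it suffices to treat one point of this locus.

Choose $h_0$ with triple roots on $\mu_{g^*}$ as in Lemma \ref{lem:roots} (2). By versality, the two critical values of $h/x^{a^*}$ near $x=1$ are those of $z^3+sz+t$, where $h\mapsto(s,t)$ is a submersion at $h_0$. Near $h_0$, the complement of the discriminant is thus the product of a ball and the space $M$ of Lemma \ref{lem:cusps}, with $\lambda_\zeta=-\zeta^{a^*}$. The local group at a nearby point of type (a) is generated by the meridians $v_j$, and these commute.

\medskip\noindent\underline{step 3: points of type (b)}

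By symmetry, we may assume that the double roots belong to the lower limit polynomial $p_0$. Put $b=b_1$ and $g=\gcd(A\cap[0,b])$, and normalize the double roots to be $\mu_g$. Nearby polynomials have the form
\[
q(x)+\sum_{a\in A,\ a>b}\hat c_a\delta^{a-b}x^a,
\]
with $q$ close to $p_0$ and $\delta\ne0$ small. Let $u$ be the perturbation of the constant term. The branches of the discriminant are graphs $u=\phi_\zeta$, $\zeta\in\mu_g$. The local group is generated by the free group $F_g$ of the punctured $u$-disc and by a loop around $\delta=0$. This loop acts on $F_g$ by a pure braid, so it acts trivially on any abelian quotient of $F_g$. It remains to show that $F_g$ has abelian image.

This property is preserved when we move the $u$-disc, provided that the $\phi_\zeta$ stay distinct and the large roots stay simple. The set of $\hat c$ for which the upper limit polynomial has simple roots is connected. Taking $\delta$ small enough, we may thus move $\hat c$ to a neighbourhood of $(0,\dots,0,1)$.

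Let $f$ be a general polynomial with exponents in $A\cap(b,d)$. Since $A\setminus\{d\}$ is reduced, the numbers $f(\zeta)$, $\zeta\in\mu_g$, are distinct. Consider the surface
\[
p=p_0+u+\ve(x^d+zf)+\xi,\qquad|z|\le R.
\]
Here we choose $R$ large, then $\ve$ small, and then a general and much smaller $\xi\in\C^A$. The large roots are simple on this surface, and
\[
\phi_\zeta=-\ve(\zeta^d+zf(\zeta))+O(\ve^2).
\]
So (\ref{eq:rouche}) holds. By the choice of $\xi$, the surface avoids the exceptional set of Lemma \ref{lem:roots} (3). Each intersection point of the graphs is therefore either a polynomial with exactly two double roots or a point of type (a). Its local group has abelian image, by versality in the first case and by step 2 in the second. By Lemma \ref{lem:lines}, $F_g$ has abelian image.
\end{proof}

\section{Classification of the aspherical supports}\label{sec:4}

\subsection{Abelian subgroups and blocks}

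Let $\rho(A)$ be the largest $k$ for which there is a homomorphism $\Z^k\to\pi_1(X_A)$ whose composite with $\beta_A$ is injective. This number is unchanged when $A$ is divided by $\gcd(A)$, because the pull-back of braids under $x\mapsto x^g$ is injective (\cite[\S1]{EL}). We say that $A$ \emph{has excess} if $\rho(A)>|A|-1$.

\begin{lem}\label{lem:block}
If some block of $A$ has excess, then $X_A$ is not aspherical.
\end{lem}

\begin{proof}
For an interior element $b\in A$, put $A_-=A\cap[0,b]$ and $A_+=A\cap[b,d]$. Let $p_\pm$ range over compact deformation retracts of $X_{A_\pm}$. For a small $\delta>0$, the polynomial
\[
x^bp_+(x)+p_+(0)\big(\delta^bp_-(x/\delta)-x^b\big)
\]
belongs to $X_A$. Its roots are close to those of $p_+$ and to $\delta$ times those of $p_-$. We obtain a homomorphism $\pi_1(X_{A_-})\times\pi_1(X_{A_+})\to\pi_1(X_A)$, and both braid monodromies are recovered from $\beta_A$ by forgetting strands. Hence $\rho(A)\ge\rho(A_-)+\rho(A_+)$.

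A set with two elements has $\rho=1$. So if a block has excess, then $\pi_1(X_A)$ contains $\Z^{n+1}$. On the other hand, $X_A$ has the homotopy type of a complex of dimension at most $n$ (\cite{AF}). If it were aspherical, its cover with group $\Z^{n+1}$ would have non-zero homology in degree $n+1$.
\end{proof}

\begin{prop}\label{prop:generic}
Suppose that $|A|\ge6$, that $A$ is neither left nor right periodic, and that $A$ is not an arithmetic progression. Then $A$ has excess.
\end{prop}

\begin{proof}
We may assume that $A$ is reduced, so that $d>n$. Rotating $d$ points independently on concentric circles gives $\Z^d\subset B_d^*$. By Theorem \ref{thm:pi1}, we have $\rho(A)\ge d$.
\end{proof}

\subsection{Two obstructions for periodic supports}

\begin{prop}\label{prop:quad}
If $A$ has gaps $(r,g,g)$ with $r>g$, then $A$ has excess.
\end{prop}

\begin{proof}
We may assume that $r$ and $g$ are coprime. We work in the slice $Y\subset X_A$ of polynomials $x^rh(x^g)-1$, where $h$ is a monic quadratic. Put $Q(u)=u^rh(u)^g$. The map $x\mapsto x^g$ identifies the roots of $x^rh(x^g)-1$ with those of $Q-1$, together with their multiplicities. So $Y$ is the set of $h$ for which $1$ is not a critical value of $Q$.

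Since $d=r+2g>3g$, we may consider the transpositions
\[
e_1=(0\ \ g),\qquad e_2=(g\ \ 2g),\qquad e_3=(2g\ \ 3g)
\]
in $\NC_d$. The cycle lengths of $K(e_i)$ are $r+g,g$. For $i\ne j$, those of $K(e_i\vee e_j)$ are $r,g,g$. In each case, the first cycle is the one containing $d-1$.

Apply Lemma \ref{lem:star} to the star $[0,1]$ with centre $0$. On the triangle $\hat0<e_i<e_i\vee e_j$, translate the variable so that the root corresponding to the first cycle is $0$. The polynomials then take the form $Q$. We obtain continuous maps from these triangles to the plane of polynomials $h$, and they agree on common edges. On each triangle, $Q$ has critical values $1\ge t_1\ge t_2\ge0$ besides $0$. Only the side $t_1=1$ lies in the discriminant. Apart from the vertex $e_i\vee e_j$, this side consists of smooth points of the discriminant.

Let $\sigma_i\in\pi_1(Y)$ be the meridian reached from $h=u^2$ along the edge from $\hat0$ to $e_i$. Sliding across the two triangles, we move both $\sigma_i$ and $\sigma_j$ into the local group at $w=e_i\vee e_j$, reached along the common edge from $\hat0$ to $w$. The family is versal at $w$, as $\tau=2$ there.

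At $e_1\vee e_3$ the discriminant has a node, so $\sigma_1$ and $\sigma_3$ commute. At $e_1\vee e_2$ and at $e_2\vee e_3$, the local model of $Q-1$ is $z^3+sz+t$, and the common edge is $s=0$, $t<0$. The cubics with non-positive critical values form three sectors along this edge. Their meridians are the half twists about the three sides of the triangle of roots, and any two of these satisfy the braid relation. Hence $\sigma_1,\sigma_2,\sigma_3$ define a homomorphism $\Br_4\to\pi_1(Y)$.

The elements $\sigma_1^2$, $\sigma_3^2$ and $(\sigma_1\sigma_2\sigma_3)^4$ commute. The braid $\beta_A(\sigma_i)$ is a half twist exchanging the pair of roots $e_i$. Consider the winding numbers of the differences of roots. For the first two elements, they are non-zero only for the pair $e_1$ and the pair $e_3$ respectively. For the third, they are non-zero for all six pairs in $\{0,g,2g,3g\}$. No root winds around the origin along any of the three. The full rotation of the variable $x$ is central in $\pi_1(X_A)$ and makes every root wind once. These four elements show that $\rho(A)\ge4$.
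\end{proof}

\begin{prop}\label{prop:coll}
Let $A=R\sqcup\{b_1,b_2\}$, where $R$ is a block with $k\ge4$ elements. Suppose that the first four elements of $R$ have the same $\gcd$ as $R$, say $g$, and that neither $b_1$ nor $b_2$ is congruent to the elements of $R$ modulo $g$. Then $A$ has excess.
\end{prop}

\begin{proof}
We may assume that $A$ is reduced and that $b_2$ is an endpoint of $A$. Allowing Laurent polynomials, we translate $A$ so that the first two elements of $R$ are $0$ and $e$.

For $\theta\in(\R/2\pi\Z)^{k-4}$, let $h_\theta\in\C^R$ be the polynomial whose last $k-4$ coefficients are $\eta_j\exp(\sqrt{-1}\theta_j)$, with $1\gg\eta_1\gg\eta_2\gg\cdots$, and which satisfies $h_\theta=(x-1)^3+O((x-1)^4)$. Apply Lemma \ref{lem:roots} (2) to the first four elements of $R$. It shows that $h_\theta$ has triple roots on $\mu_g$, and that its other roots are simple. Among them are $k-4$ rings of large roots, each governed by two consecutive terms. Put
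\[
p=h_\theta+\delta^2s\,\frac{x^e-1}{e}+\delta^3(t+\ve_1x^{b_1}+\ve_2x^{b_2}).
\]
For $\zeta\in\mu_g$ and $x=\zeta(1+\delta z)$, the function $\delta^{-3}p$ tends to
\begin{equation}\label{eq:cubics}
z^3+sz+t+\ve_1\zeta^{b_1}+\ve_2\zeta^{b_2}
\end{equation}
as $\delta\to0$. Let $M'$ be the set of $(s,t,\ve_1,\ve_2)$ with $\ve_1\ve_2\ne0$ for which every cubic (\ref{eq:cubics}) has distinct roots. On any compact subset of $M'$, and for small $\delta$, all roots of $p$ are simple. Indeed, the roots not yet accounted for form one new ring for each endpoint of $A$ outside $R$.

Let $\zeta_0$ generate $\mu_g$. By hypothesis, $\kappa=-(\zeta_0^{b_2}-1)/(\zeta_0^{b_1}-1)$ is defined and non-zero. The set
\[
J=\{\zeta\in\mu_g\mid\kappa\zeta^{b_1}+\zeta^{b_2}=\kappa+1\}
\]
contains $1$ and $\zeta_0$. The numbers $\zeta^{b_1}$, $\zeta\in J$, are distinct because $A$ is reduced. Near $(0,-\kappa-1,\kappa,1)$, the slice $\ve_2=1$ of $M'$ is therefore the space $M$ of Lemma \ref{lem:cusps}, with fundamental group $(\Br_3)^J$. Moreover, $\C^*$ acts on $M'$ with weights $(2,3,3,3)$, and an orbit gives a central element of $\pi_1(M')$. Using also $\theta$ and the rotation of $x$, we obtain a homomorphism
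\[
(\Br_3)^J\times\Z\times\Z^{k-4}\times\Z\longrightarrow\pi_1(X_A).
\]

Its composite with $\beta_A$ is injective. To see this, note that the clusters near $\mu_g$ and the rings stay apart from each other. The winding of a cluster around the origin determines the last coordinate. The product of the roots in a ring is asymptotic, up to sign, to the ratio of its two governing coefficients. So the rings of $h_\theta$ then determine the coordinates in $\Z^{k-4}$, and the ring of $b_2$ determines the first coordinate $\Z$. Finally, the braids of the clusters at $\zeta\in J$ determine the element of $(\Br_3)^J$.

Since $|J|\ge2$ and $\Br_3\supset\Z^2$, we get $\rho(A)\ge4+1+(k-4)+1=|A|$.
\end{proof}

\subsection{Proof of the classification}

\begin{thm}\label{thm:main}
Let $A\subset\Z$ be a finite set with at least seven elements. Then $X_A$ is a $K(\pi,1)$ space if and only if the gaps of $A$ are $(r,g,\dots,g)$ or $(g,\dots,g,r)$ with $r\le g$. In every other case, $\pi_1(X_A)$ contains a free abelian group of rank greater than $\dim_\C X_A$.
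\end{thm}

\begin{proof}
The condition is sufficient by Theorem \ref{thm:asph}. In view of Lemma \ref{lem:block} and its proof, it remains to show that (\ref{eq:gaps}) holds if no block of $A$ has excess.

If $A$ is neither left nor right periodic, it is an arithmetic progression by Proposition \ref{prop:generic}. By symmetry, we may therefore assume that $A$ is left periodic. Put $A'=\{a_1,\dots,a_n\}$ and $g=\gcd(A')$. Then $|A'|\ge6$ and $a_0\not\equiv a_1\pmod g$.

Suppose that $A'$ is left periodic. Modulo $\gcd(\{a_2,\dots,a_5\})$, neither $a_0$ nor $a_1$ is congruent to $a_2$. By Proposition \ref{prop:coll}, the block $\{a_0,\dots,a_5\}$ has excess, a contradiction.

Suppose that $A'$ is right periodic. Modulo $\gcd(\{a_1,\dots,a_4\})$, neither $a_0$ nor $a_n$ is congruent to $a_1$. Let $a_j$ be the first element after $a_4$ which is not congruent to $a_1$. Proposition \ref{prop:coll} applies to the block $\{a_0,\dots,a_j\}$ with $R=\{a_1,\dots,a_{j-1}\}$, again a contradiction.

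Hence $A'$ is an arithmetic progression by Proposition \ref{prop:generic}. So $A$ has gaps $(r,g,\dots,g)$, and Proposition \ref{prop:quad} applied to $\{a_0,\dots,a_3\}$ gives $r\le g$.
\end{proof}

\begin{exa}
For every $m\ge2$, the space attached to $A=\{0,1,3,5,\dots,2m+1\}$ is aspherical by Theorem \ref{thm:asph}. It consists of odd polynomials with a constant added. For $m\ge3$, it ceases to be aspherical when the linear term is dropped, by Proposition \ref{prop:quad} and Lemma \ref{lem:block}. The same two results show that the space of quartics $x^4+c_3x^3+c_2x^2+c_0$ without multiple roots is not aspherical.
\end{exa}

\begin{exa}
The set $A=\{0,1,3,5,7,8\}$ has excess by Proposition \ref{prop:coll}. So $X_A$ is not aspherical, although the space attached to every proper block of $A$ is aspherical.
\end{exa}

\begin{rem}
Our arguments do not decide all supports with four, five or six elements; $\{0,1,3,6\}$ is one which remains open. The bound on $|A|$ comes from the use of {\rm(\ref{eq:rolle})} in Lemma \ref{lem:roots} {\rm(3)}, which is applied to $A$ with an endpoint removed.
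\end{rem}

\end{document}
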